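# Alvis–Curtis Duality in Harish-Chandra Series and a Mullineux Involution for Finite Classical Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-defining characteristic $\ell$, Alvis–Curtis duality induces an involution on the simple modules of a finite reductive group. We prove that on every Harish-Chandra series of every such group it is the twist by an explicit automorphism of the Hecke algebra. We then compute it on the partitions and symbols labelling unipotent modules: for unitary groups and all $\ell$, and for symplectic and orthogonal groups when $q\ell$ is odd. The proof also determines the Harish-Chandra series of these modules.

*Key words:* Alvis–Curtis duality; Mullineux involution; Harish-Chandra series; classical groups; crystals

## 1 Introduction

The Mullineux involution $\mathsf M_\ell$ on $\ell$-regular partitions records how the sign character permutes the simple modules of a symmetric group in characteristic $\ell$. For a finite reductive group $G$, the role of the sign is played by Alvis–Curtis duality. In non-defining characteristic this is a derived equivalence [CaR]. Chuang and Rouquier showed that it is perverse, so that it induces an involution $\mathsf d_G$ on simple modules.

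Dudas and Jacon [DJ] compared the duality with its analogue for Hecke algebras, under a flatness hypothesis and a hypothesis on the conjugacy of cuspidal pairs. They deduced that $\mathsf d_G(S(\lambda))=S(\mathsf M_{e,\ell}(\lambda))$ for the unipotent modules of $\mathrm{GL}_n(q)$, where $\mathsf M_{e,\ell}$ is a generalized Mullineux involution. The lack of a combinatorial description in other types was pointed out by Gerber, Jacon and Norton [GJN].

Our first result needs no hypothesis on the group, the series or the non-defining prime. The notation is that of Section 2.2.

**Theorem 1.1.** *Let $(L,X)$ be a cuspidal pair of $G$. Then*
$$\alpha(B_{w,\phi})=\epsilon(w)\operatorname{ind}(w)^{-1}\,(B_{w^{-1},\phi^{-1}})^{-1}$$
*defines an involutive automorphism of $\mathcal H=\operatorname{End}_G(\mathsf R_L^GX)$. For every $S$ in the series of $(L,X)$,*
$$\operatorname{Hom}_G(\mathsf R_L^GX,\mathsf d_G S)\simeq\alpha^*\operatorname{Hom}_G(\mathsf R_L^GX,S).$$

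In characteristic zero, results of this kind are due to Howlett and Lehrer [HL1]; see also [Qi].

A formula in terms of partitions or symbols requires knowing the series of each module. We solve both problems for the groups
$$G_n=\mathrm{GU}_n(q)\quad(\ell\nmid q),\qquad G_n=\mathrm{SO}_{2n+1}(q),\ \mathrm{Sp}_{2n}(q),\ \mathrm O^\pm_{2n}(q)\quad(\ell\nmid q,\ q\ell\text{ odd}).$$
Put $\delta=2$ for unitary groups and $\delta=1$ otherwise. Write $\mathrm{GL}_m=\mathrm{GL}_m(q^\delta)$, and let $e\ge1$ be the multiplicative order of $q^\delta$ modulo $\ell$. A partition $\sigma$ is uniquely $\bigsqcup_{j\geq 0}(\sigma_{(j)})^{\ell^j}$ with each $\sigma_{(j)}$ $\ell$-regular, where exponents denote repetition of parts. Then $\mathsf M_{\ell,\ell}(\sigma)=\bigsqcup_j\mathsf M_\ell(\sigma_{(j)})^{\ell^j}$.

Primes are either linear or unitary (Section 3.2). At a unitary prime, the label of any simple unipotent module $S_\beta$ can be written
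$$\beta=\widetilde F_{i_1}\cdots\widetilde F_{i_m}\widetilde H_\sigma\,\kappa .\tag{1.1}$$
Here the $\widetilde F_i$ are Kashiwara operators, $\widetilde H_\sigma$ is an explicit shift of beads, and $\kappa$ is *tight* (Section 4.1). The residues $i$ are non-zero scalars. We put $i^*=-i^{-1}$ for $\mathrm O^\pm_{2n}(q)$ and $i^*=(-qi)^{-1}$ otherwise.

**Theorem 1.2.** *(a) Let $\ell$ be unitary and let $\beta$ be as in (1.1), with $\kappa$ of rank $n_0$. Then $S_\kappa$ is cuspidal. The module $S_\beta$ lies in the series of*
$$G_{n_0}\times\mathrm{GL}_1^{\,m}\times\prod_{j\ge0}\mathrm{GL}_{e\ell^j}^{\,|\sigma_{(j)}|}$$
*given by $S_\kappa$ and the cuspidal unipotent modules of the linear factors. Moreover $\mathsf d(S_\beta)=S_{\mathsf M(\beta)}$, where*
$$\mathsf M(\beta)=\widetilde F_{i_1^*}\cdots\widetilde F_{i_m^*}\widetilde H_{\mathsf M_{\ell,\ell}(\sigma)}\,\kappa .$$

*(b) Let $\ell$ be linear. On the bipartitions attached to a cuspidal unipotent character, $\mathsf d$ is $(\mu,\nu)\mapsto(\mathsf M_{e,\ell}(\nu),\mathsf M_{e,\ell}(\mu))$, where $\mathsf M_{1,\ell}$ means $\mathsf M_{\ell,\ell}$.*

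For $\mathrm{GU}_n(q)$ this determines $\mathsf d$ on all simple modules, unipotent or not (Corollary 5.2).

The closest earlier result on series is due to Norton [No], who determined them for $\mathrm{GU}_n(q)$ when $e\geq3$ and $\ell>n/e$, and predicted an analogue in types B and C. Like her, we compare the Heisenberg crystal with the unitriangularity of the decomposition matrix. The weak series and the cuspidal modules of unitary groups were found by Dudas, Varagnolo and Vasserot [DVV1, DVV2], and results for $\ell\mid q+1$ are in [GHM]. Part (b) rests on the product formula of Gruber and Hiss [GH].

Some cases are covered only by Theorem 1.1. We give no formula on labels for exceptional groups, or for symplectic and orthogonal groups with $q\ell$ even. Theorem 1.2 determines $\mathsf d$ for $\mathrm{SO}^\pm_{2n}(q)$ by restriction, except that it does not distinguish the two modules attached to a degenerate symbol.

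Theorem 1.1 is proved in Section 2. Section 3 collects known facts on classical groups. Unitary primes are treated in Section 4 and linear primes in Section 5.

## 2 Alvis–Curtis duality

### 2.1 Notation

Let $(K,\mathcal O,k)$ be a sufficiently large $\ell$-modular system with $k$ algebraically closed. For a parabolic subgroup $P$ of $G$, let $U_P$ be its unipotent radical and $\pi_P=|U_P|^{-1}\sum_{g\in U_P}g$. The *corank* of $P$, or of its Levi complement, is the number of vertices of the corresponding simplex of the Tits building. Harish-Chandra induction and restriction are written $\mathsf R$ and ${}^*\mathsf R$.

We use the following facts [GHM], [CE, Chapter 1]. The series of a cuspidal pair $(L,X)$ consists of the simple quotients of $\mathsf R_L^GX$, which are also its simple submodules. The functor $\operatorname{Hom}_G(\mathsf R_L^GX,-)$ maps the series bijectively to the simple right $\mathcal H$-modules. For $S$ in the series, ${}^*\mathsf R_M^GS\ne0$ if and only if $M$ contains a conjugate of $L$. The *depth* of $S$ is the corank of $L$.

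### 2.2 Intertwining operators

Let $L$ have corank $r$. The set $\mathcal P(L)$ of parabolic subgroups with Levi complement $L$ is the set of chambers of a hyperplane arrangement in a real space $\mathfrak a_L$ of dimension $r$. Put $\operatorname{ind}(P,P')=[U_P:U_P\cap U_{P'}]$. For $P,P',P''\in\mathcal P(L)$ we have:

- **(I1)** The map $\pi_P\colon Y^{U_{P'}}\to Y^{U_P}$ is bijective for every $kG$-module $Y$ [HL2].
- **(I2)** If $P'$ lies on a minimal gallery from $P$ to $P''$, then $U_{P'}=(U_{P'}\cap U_P)(U_{P'}\cap U_{P''})$. Hence $\pi_P\pi_{P'}\pi_{P''}=\pi_P\pi_{P''}$. Also $\operatorname{ind}(P,P'')=\operatorname{ind}(P,P')\operatorname{ind}(P',P'')$.

Fix $P\in\mathcal P(L)$, so that $\mathsf R_L^GX=kG\pi_P\otimes_{kL}X$. Let $w\in G$ normalize the algebraic group underlying $L$. Let $\phi$ be a linear automorphism of $X$ with $\phi(lx)=wlw^{-1}\phi(x)$ for $l\in L$. Define
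$$B_{w,\phi}(g\pi_P\otimes x)=g\pi_Pw^{-1}\pi_P\otimes\phi(x).\tag{2.1}$$
These endomorphisms are invertible. If $X$ is simple and cuspidal, choosing one for each coset $wL$ stabilizing $X$ gives a basis of $\mathcal H$. They act on $\operatorname{Hom}_G(\mathsf R_L^GX,Y)=\operatorname{Hom}_L(X,Y^{U_P})$ by $fB_{w,\phi}=\pi_Pw^{-1}f\phi$. We set
$$\epsilon(w)=\det(w\mid\mathfrak a_L),\qquad\operatorname{ind}(w)=\operatorname{ind}(P,wPw^{-1}).$$

### 2.3 The duality functor

The complex $\mathsf D_G(Y)$ is the augmented chain complex of the building with coefficients $P\mapsto Y^{U_P}$, with corank $r$ placed in degree $-r$. By [CaR], $\mathsf D_G$ is a self-equivalence of $D^b(kG)$, and for $L$ of corank $r$,
$$\mathsf D_G\mathsf R_L^G\simeq\mathsf R_L^G\mathsf D_L[r],\qquad{}^*\mathsf R_L^G\mathsf D_G\simeq\mathsf D_L{}^*\mathsf R_L^G[r].\tag{2.2}$$
It induces an involution $D_G$ of the Grothendieck group.

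Let $S$ be simple of depth $s$. By [DJ, Proposition 2.2], the cohomology of $\mathsf D_G(S)$ has exactly one composition factor $\mathsf d_GS$ of depth $s$, and all others have smaller depth. This factor is a submodule of $H^{-s}$ and lies in the series of $S$. Thus
$$D_G[S]=(-1)^s[\mathsf d_GS]+(\text{terms of smaller depth}).\tag{2.3}$$

**Lemma 2.1.** *(a) Let $\theta$ be a permutation of a set of simple $kG$-modules such that $[\theta S]$ occurs in $D_G[S]$ for each $S$ in the set. Then $\theta=\mathsf d_G$ on this set.*

*(b) Let $M$ have corank $c$. Let $\Phi,\Phi'$ be direct summands of ${}^*\mathsf R_M^G$ with $\Phi'D_G=(-1)^cD_M\Phi$. If $S$ is simple of depth $s$ and $Y$ is a simple $kM$-module of depth $s-c$, then $[\Phi'\mathsf d_GS:\mathsf d_MY]=[\Phi S:Y]$.*

*Proof.* (a) The permutation $\theta$ of a finite set never increases depth, so it preserves depth. Now use (2.3).

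(b) Restriction to $M$ lowers depth by at least $c$. Compare the coefficients of $[\mathsf d_MY]$ in $\Phi'D_G[S]$ and $D_M\Phi[S]$ using (2.3). ∎

### 2.4 Compatibility with Hecke algebras

**Theorem 2.2.** *Let $(L,X)$ be a cuspidal pair of corank $r$. The linear map $\alpha$ of Theorem 1.1 is an involutive algebra automorphism. Naturally in $C\in D^b(kG)$,*
$$\operatorname{Hom}_{D^b}(\mathsf R_L^GX,\mathsf D_G(C)[-r])\simeq\alpha^*\operatorname{Hom}_{D^b}(\mathsf R_L^GX,C).$$

*Proof.* Let $Y$ be a module whose composition factors have depth at most $r$. Then $\mathsf D_G(Y)$ vanishes below degree $-r$, so $Z=H^{-r}(\mathsf D_GY)$ is a module of cycles. By (2.2), its composition factors also have depth at most $r$.

Suppose $P,P'$ have corank $r$ and no common Levi complement. Then $(P\cap P')U_P$ is a parabolic subgroup properly contained in $P$. Its radical $(P\cap U_{P'})U_P$ fixes $\pi_Py$ whenever $U_{P'}$ fixes $y$. Therefore
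$$\pi_PY^{U_{P'}}=0,\qquad\pi_PZ^{U_{P'}}=0.\tag{2.4}$$

Orient the simplices in $\mathcal P(L)$ by a single orientation of $\mathfrak a_L$, and the other simplices arbitrarily. For $z\in Z$, let $\rho_P(z)\in Y^{U_P}$ be the coefficient of $P$ in $z$. The map $\rho_P$ is $P$-equivariant, so $\rho_P\pi_P=\rho_P$.

*Step 1.* We claim that for $P,P'\in\mathcal P(L)$ and $z\in Z^{U_P}$,
$$\rho_P(z)=\operatorname{ind}(P,P')\,\pi_P\rho_{P'}(z).\tag{2.5}$$
First let $P,P'$ be adjacent. Among the simplices of corank $r$ containing their common face, those sharing a Levi complement with $P$ are $P$ and the $U_P$-conjugates of $P'$. The coefficient of that face in $\partial z=0$ is therefore, up to sign,
$$\rho_P(z)-\sum_{g\in U_P/(U_P\cap U_{P'})}g\,\rho_{P'}(z)$$
plus terms killed by $\pi_P$, by (2.4). Applying $\pi_P$ gives (2.5).

In general, let $P_1$ be the neighbour of $P$ on a minimal gallery to $P'$. By (I2), $\rho_{P'}(\pi_{P_1}z)=\rho_{P'}(z)$. Induction on the length of the gallery, applied to $\pi_{P_1}z$, gives $\rho_{P_1}(z)=\operatorname{ind}(P_1,P')\pi_{P_1}\rho_{P'}(z)$. The adjacent case and (I2) now give (2.5).

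*Step 2.* The map $\rho_P\colon Z^{U_P}\to Y^{U_P}$ is an isomorphism of $kL$-modules. Indeed, suppose $\rho_P(z)=0$. By (2.5) and (I1), $\rho_{P'}(z)=0$ for all $P'\in\mathcal P(L)$, and hence for their $U_P$-conjugates. For any other $P'$ we have $\rho_{P'}(z)=\rho_{P'}(\pi_{P'}z)=0$ by (2.4). So $z=0$. The dimensions agree by (2.2), because $Y^{U_P}$ is cuspidal.

*Step 3.* Let $f\in\operatorname{Hom}_L(X,Z^{U_P})$. Put $P'=w^{-1}Pw$ and $z=w^{-1}f(\phi x)\in Z^{U_{P'}}$. Then $\rho_P(z)=\rho_P((fB_{w,\phi})(x))$. Exchanging $P$ and $P'$ in (2.5) gives
$$\epsilon(w)\,w^{-1}\rho_P(f(\phi x))=\rho_{P'}(z)=\operatorname{ind}(w)\,\pi_{P'}\rho_P(z).$$
Multiplying by $w$, we get $\epsilon(w)\rho_Pf=\operatorname{ind}(w)\,\rho_P(fB_{w,\phi})\,B_{w^{-1},\phi^{-1}}$. Hence
$$\rho_P(fh)=(\rho_Pf)\,\alpha(h)\qquad(h\in\mathcal H).\tag{2.6}$$

*Step 4.* Take $Y=\mathsf R_L^GX$, and let $f_0\colon Y\to Z$ correspond to $1\in\mathcal H$ under Step 2. By (2.6), $\alpha(hh')=\rho_P(f_0hh')=\alpha(h)\alpha(h')$. The defining formula then gives $\alpha^2=1$.

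Consequently $f_0$ generates the $\mathcal H$-module $\operatorname{Hom}_G(Y,Z)$. Since $\mathsf D_G(Y)[-r]\simeq Z\simeq Y$ by (2.2), $f_0$ is an isomorphism. Naturality of $\rho_P$ in $Y$ gives $\mathsf D_G(h)[-r]\circ f_0=f_0\alpha(h)$. The required isomorphism is therefore $g\mapsto\mathsf D_G(g)[-r]\circ f_0$. ∎

*Proof of Theorem 1.1.* Take $C=S$. The left-hand side is $\operatorname{Hom}_G(\mathsf R_L^GX,H^{-r}(\mathsf D_GS))$. It equals $\operatorname{Hom}_G(\mathsf R_L^GX,\mathsf d_GS)$, since ${}^*\mathsf R_L^G$ kills the quotient by $\mathsf d_GS$. ∎

## 3 Unipotent representations of classical groups

### 3.1 The groups

We call the four families of the introduction types U, B, C and D. Their parabolic subgroups are the stabilizers of isotropic flags. The Levi subgroups have the form $G_n\times\mathrm{GL}_{m_1}\times\dots\times\mathrm{GL}_{m_r}$, of corank $r$.

Type D needs a comment, since the group is not connected. The Mackey formula holds with a Weyl group of type B, and the unipotent radicals are those of $\mathrm{SO}^\pm_{2n}(q)$. Thus Sections 2.1 and 2.2 still apply. Define $\mathsf D$ using the complex of isotropic flags. For $n\ge2$ this complex is a subdivision of the building of $\mathrm{SO}^\pm_{2n}(q)$, compatibly with the coefficients. Restriction to $\mathrm{SO}^\pm_{2n}(q)$ therefore preserves depth and the cohomology of $\mathsf D$. As $\ell$ is odd, Clifford theory gives a map $\mathsf d$ which satisfies (2.3) and is compatible with restriction. The case $n\le1$ is immediate. By (F1) below, on unipotent blocks $D$ is an involution commuting with ${}^*\mathsf R$ up to the usual sign. So Lemma 2.1 applies to them.

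Write $S(\lambda)$ for the simple unipotent modules of $\mathrm{GL}_m$. By [DD], the cuspidal ones are the $\mathrm{St}_m=S(1^m)$ with $m=1$ or $m=e\ell^j$. The modules whose cuspidal Levi subgroup has only factors $\mathrm{GL}_{e\ell^j}$ are the $S(\sigma^e)$, and $\mathrm{GL}_{e\ell^j}$ then occurs $|\sigma_{(j)}|$ times. By [DJ, Theorem 3.7],
$$\mathsf d\,S(\sigma^e)=S(\mathsf M_{\ell,\ell}(\sigma)^e).\tag{3.1}$$

### 3.2 Partitions and symbols

We use a group $\mathbb P$ of *positions*, an element $u\in\mathbb P$, a *height* $h$ and a *residue* map:

| type | $\mathbb P$ | $u$ | $h$ | $\operatorname{res}$ |
|---|---|---|---|---|
| U | $x\in\mathbb Z$ | $2$ | $x$ | $(-q)^x$ |
| B, C, D | $(x,\eta)\in\mathbb Z\times\mathbb Z/2$ | $(1,0)$ | $x$ | $(-1)^\eta q^x$ |

The two cosets of $\mathbb Zu$ are the *rows*. Put $\beta_s(\mu)=\{\mu_j-j+1+s:j\ge1\}$. The *labels of rank $n$* are the following subsets of $\mathbb P$, whose elements are called *beads*.

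- Type U: the sets $\beta_0(\lambda)$ with $|\lambda|=n$.
- Types B, C: rows $\beta_s(\mu)$ and $\beta_{-1-s}(\nu)$, with $s\in2\mathbb Z$ and $n=s(s+1)+|\mu|+|\nu|$.
- Type D: rows $\beta_s(\mu)$ and $\beta_{-s}(\nu)$, with $(-1)^s=\pm1$ according to the group and $n=s^2+|\mu|+|\nu|$.

In type U the rows also encode a bipartition $(\mu,\nu)$, the $2$-quotient of $\lambda$.

Let $h_1\ge h_2\ge\cdots$ be the heights of the beads of $\beta$, and $h_j^0$ those for empty partitions and $s=0$. Lusztig's $a$-function is $\mathbf a(\beta)=\sum_j(j-1)(h_j-h_j^0)$. Fix a total order on the labels of each rank such that $\gamma<\beta$ whenever $\mathbf a(\gamma)>\mathbf a(\beta)$.

The prime $\ell$ is *unitary* if the two rows have the same residues in $k$. Otherwise their sets of residues are disjoint, and $\ell$ is *linear*.

### 3.3 Known results

The labels of rank $n$ parametrize the unipotent characters $\chi_\beta$ of $G_n$. Let $V$ be the rational vector space having these characters, for all $n$, as an orthonormal basis. Identify the analogous space for the groups $\mathrm{GL}_m$ with the ring $\mathrm{Sym}$ of symmetric functions. Write $\mathsf e_m$ and $\mathsf p_m$ for the elementary and power sum functions. Harish-Chandra induction and restriction preserve Lusztig series and unipotent blocks.

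**(F1)** (Lusztig; see [FS, AMR].) The space $V$ is a sum of copies of $\mathrm{Sym}\otimes\mathrm{Sym}$, one for each cuspidal unipotent character, with $\chi_{(\mu,\nu)}=s_\mu\otimes s_\nu$. For $f\in\mathrm{Sym}$, the map $\mathsf R(-\otimes f)$ is multiplication by the coproduct of $f$. Thus $\mathsf e_m$ moves $m$ distinct beads by $u$ in all possible ways, and $\mathsf p_m$ moves one bead by $mu$, with signs. Also $D\chi_{(\mu,\nu)}=(-1)^{|\mu|+|\nu|}\chi_{(\nu',\mu')}$, where a prime denotes conjugation.

**(F2)** ([Ge, BDT], with Clifford theory in type D.) Reduction modulo $\ell$ identifies $V$ with the rational Grothendieck group of the unipotent blocks. The simple modules are labelled so that $[S_\beta]\in\chi_\beta+\sum_{\gamma>\beta}\mathbb Z\chi_\gamma$. The same holds for $\mathrm{GL}_m$ with the dominance order.

**(F3)** ([DVV1, DVV2, LSZ]; see also [DN2, Section 2].) Let $F=\mathsf R(-\otimes\mathrm{St}_1)$. A suitable unit multiple $x$ of the operator (2.1) for the sign change of the factor $\mathrm{GL}_1$ is an endomorphism of $F$, defined over $\mathcal O$. The resulting endomorphisms $x_1,\dots,x_m$ of $F^m$, together with the Hecke algebra of $\mathrm{GL}_m$, define an action of the affine Hecke algebra. Over $K$, $x$ acts by $\operatorname{res}(p)$ on the constituent of $F\chi_\beta$ obtained by moving a bead from $p$ to $p+u$.

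If $\ell$ is unitary and $e>1$, the generalized eigenspaces $F_i$ of $x$ over $k$ and their adjoints $E_i$ define a categorical action of $\widehat{\mathfrak{sl}}_e$. In particular, each $[S_\beta]$ is a weight vector.

Moving $r_i$ beads of residue $i$ by $u$, for every $i$, preserves the weight if and only if all $r_i$ are equal. In particular $\mathsf p_m$ preserves weights when $e\mid m$. For $e=1$ we give all labels the same weight.

## 4 Unitary primes

In this section $\ell$ is unitary. The map $\operatorname{res}\colon\mathbb P\to k^\times$ takes $e$ values. Its kernel is $\mathbb Zv$, where $v=e$ in type U and $v=(e/2,1)$ otherwise. We call its fibres *runners*, and order each by height.

### 4.1 Crystal operators

Let $e>1$. A position $p$ is *addable* for $\beta$ if $p\in\beta$ and $p+u\notin\beta$. It is *removable* if $p\notin\beta$ and $p+u\in\beta$. List these positions on the runner of residue $i$ by increasing height, as a word in $A$ and $R$. Cancel subwords $RA$ until $A^{\varphi}R^{\varepsilon}$ remains, and put $\varepsilon_i(\beta)=\varepsilon$. The operator $\widetilde F_i$ changes the last remaining $A$ into $R$ by moving a bead, and $\widetilde E_i$ is its partial inverse. For $e=1$ we use no such operators.

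For any $e$, the $j$-th *layer* $\beta[j]$ consists of the $j$-th highest bead of each runner. For two sets meeting each runner once, write $\tau\le\tau'$ if this holds on every runner. Write $\tau\ll\tau'$ if the inequality is strict on every runner. Put
$$N_\beta(p)=|\beta\cap(p+\mathbb Z_{\geq0}v)|.$$

Call $\beta$ *periodic* if $\beta[j]\le\beta[j]+u$ for all $j$. Equivalently, $N_\beta(p+u)\le N_\beta(p)$ for all $p$. For $e>1$ this says that all $\varepsilon_i(\beta)$ vanish, and for $e=1$ it always holds. For $\beta$ periodic and $\sigma$ a partition, set
$$\widetilde H_\sigma\beta=\bigcup_{j\geq 1}\,(\beta[j]+\sigma_ju).$$
The sets in this union decrease for $\ll$, so they are the layers of a periodic label. A periodic label is *tight* if there is no $j$ with $\beta[j+1]\ll\beta[j]-u$.

These notions are versions of the periods of [JL], the Heisenberg crystal of [SV, GN], and the tight abaci of [Ti]. We prove what we need about them.

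**Lemma 4.1.** *Every periodic label is uniquely $\widetilde H_\sigma\kappa$ with $\kappa$ tight. Hence every label has an expression (1.1).*

*Proof.* Let $c_j(\beta)$ be the largest $c\ge0$ with $\beta[j+1]\ll\beta[j]-cu$. For large $j$ we have $\beta[j+1]=\beta[j]-v$. Then $c_j(\beta)=0$, since otherwise $\beta[j]\le\beta[j]-u$, which is impossible on summing heights. Moreover $c_j(\widetilde H_\sigma\kappa)=c_j(\kappa)+\sigma_j-\sigma_{j+1}$. So we must take $\sigma_j=\sum_{l\ge j}c_l(\beta)$. With this choice the sets $\beta[j]-\sigma_ju$ are the layers of a tight label. ∎

Define $C_\beta(p)=\sum_{j\ge1}N_\beta(p+ju)$. This function determines $\beta$, because
$$N_\beta(p)=C_\beta(p-u)-C_\beta(p).$$
Moving a bead from $p_0$ to $p_0+u$ increases $C_\beta(p)$ by one if $p_0\in p+\mathbb Z_{\ge0}v$, and leaves it unchanged otherwise.

Let $\mathsf b_r$ be the part of the operator $\mathsf e_{er}$ which moves exactly $r$ beads of each runner. Put $\mathsf b_\sigma=\mathsf b_{\sigma_1'}\mathsf b_{\sigma'_2}\cdots$.

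**Lemma 4.2.** *(a) If $\gamma\ne\beta$ have the same rank and $C_\gamma\le C_\beta$, then $\gamma<\beta$.*

*(b) If $\kappa$ is periodic, then $\mathsf b_\sigma\chi_\kappa$ is a positive multiple of $\chi_{\widetilde H_\sigma\kappa}$ plus lower terms.*

*Proof.* (a) The sum of $C_\beta(p)$ over $t\le h(p)<t+h(v)$ is
$$\sum_{j\ge1}\#\{p\in\beta:h(p)\ge t+j\delta\}.$$
Adding these sums for $t,\dots,t-\delta+1$ gives $\sum_{p\in\beta}\max(h(p)-t,0)$. This quantity is thus at least as large for $\beta$ as for $\gamma$, and strictly larger for some $t$. So the sequence of heights of $\beta$ strictly dominates that of $\gamma$, whence $\mathbf a(\gamma)>\mathbf a(\beta)$.

(b) If $\chi_\gamma$ occurs in $\mathsf b_r\chi_\beta$, then
$$C_\gamma(p)\le C_\beta(p)+\min(N_\beta(p),r)=\min\bigl(C_\beta(p-u),\,C_\beta(p)+r\bigr).$$
The right-hand side is monotone in $C_\beta$. If $\beta$ is periodic, then $\gamma=\widetilde H_{(1^r)}\beta$ occurs and gives equality for every $p$. All coefficients are non-negative. By induction on the number of columns of $\sigma$, the label $\widetilde H_\sigma\kappa$ occurs in $\mathsf b_\sigma\chi_\kappa$, and every $\gamma$ occurring satisfies $C_\gamma\le C_{\widetilde H_\sigma\kappa}$. Now apply (a). ∎

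### 4.2 Branching rule

The next result is known [DVV1, DN1, DN2]. We include the perfect basis argument in order to fix conventions.

**Proposition 4.3.** *Let $e>1$ and $\varepsilon=\varepsilon_i(\beta)$. Then $E_i^{\varepsilon+1}S_\beta=0$ and $[E_i^\varepsilon S_\beta]=\varepsilon!\,[S_{\widetilde E_i^\varepsilon\beta}]$.*

*Proof.* Consider bases $(y_\beta)$ of $V$, with $y_\beta=\chi_\beta+(\text{higher terms})$, which admit an injective map $\beta\mapsto(\varepsilon,\beta^-)$ such that $E_i^{\varepsilon+1}y_\beta=0$ and $E_i^\varepsilon y_\beta=\varepsilon!\,y_{\beta^-}$.

The classes $[S_\beta]$ form such a basis by (F2) and [CR, Proposition 5.20]. Another is obtained from $\chi_\beta$ by replacing each cancelled pair $RA$ by $RA-AR$ and expanding. It is triangular by Lemma 4.2(a). Since $E_i$ kills $RA-AR$, its associated map is $\beta\mapsto(\varepsilon_i(\beta),\widetilde E_i^{\varepsilon_i(\beta)}\beta)$.

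For any such basis, in a fixed rank, the space
$$\{y:E_i^{j+1}y=0,\ E_i^jy\in\operatorname{span}(\chi_{\gamma'}:\gamma'\ge\gamma)\}$$
is spanned by the $y_\beta$ with $\varepsilon<j$, or with $\varepsilon=j$ and $\beta^-\ge\gamma$. These $\beta$ are exactly the lowest terms of its non-zero vectors. Hence the associated map does not depend on the basis. ∎

By adjunction, $S_\beta$ is a quotient of $F^\varepsilon S_{\widetilde E_i^\varepsilon\beta}$. Thus applying $\widetilde F_i$ adds one factor $(\mathrm{GL}_1,\mathrm{St}_1)$ to the cuspidal pair.

Call a simple unipotent module *weakly cuspidal* if all linear factors of its cuspidal Levi subgroup have the form $\mathrm{GL}_{e\ell^j}$. For $e>1$ this means that every $E_i$ kills it, and for $e=1$ it is no condition. So the weakly cuspidal modules are the $S_\beta$ with $\beta$ periodic.

### 4.3 Hecke algebras of weakly cuspidal modules

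Let $X$ be a cuspidal simple unipotent $kG_n$-module. Let $m_1,\dots,m_r$ be of the form $e\ell^j$, and put
$$L=G_n\times\prod_j\mathrm{GL}_{m_j},\qquad Z=X\otimes\bigotimes_j\mathrm{St}_{m_j},\qquad M=G_n\times\mathrm{GL}_{m_1+\dots+m_r}.$$
Let $G$ be the ambient classical group. The arrangement in $\mathfrak a_L$ has type $B_r$. Write $s_j$ for the simple transpositions and $t_j$ for the sign changes, with $t_1$ simple.

A signed permutation $w$ has a representative centralizing $G_n$, and each $\mathrm{St}_m$ is stable under automorphisms. So (2.1) defines an isomorphism $B_w$ from $\mathsf R_L^GZ$ to the analogous module with the $m_j$ permuted. It is well defined up to a non-zero scalar, and we write $\doteq$ for equality up to such a scalar. By (I2), $B_wB_{w'}\doteq B_{ww'}$ when lengths add.

**Lemma 4.4.** *For $m=e\ell^j$, the endomorphism $B_{t_1}$ of $\mathsf R(X\otimes\mathrm{St}_m)$ has a single eigenvalue.*

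*Proof.* Let $I$ be the permutation module of $\mathrm{GL}_m$ on complete flags, so that $F^mX=\mathsf R(X\otimes I)$. The lengths of the $m$ sign changes in $W(B_m)$ add up to that of the longest element $w_0$. Hence $\Omega=x_1\cdots x_m$ is a multiple of the intertwiner of $w_0$.

Write $w_0=tw_1$, with $w_1$ the longest element of $\mathfrak S_m$. Lengths add here too. The element $t$ is the sign change of the whole block $\mathrm{GL}_m$, and it normalizes the Borel subgroup of that block. Therefore $\Omega$ has the form $B_{t,1\otimes\phi}$ of (2.1), for the module $X\otimes I$ and a $t$-twisted automorphism $\phi$ of $I$.

The module $\mathrm{St}_m$ is $t$-stable and occurs once in $I$. So $\phi$ preserves the smallest submodule $I_1$ having $\mathrm{St}_m$ as a composition factor, and also its radical. As $I_1/\operatorname{rad}I_1=\mathrm{St}_m$, the operator $\Omega$ induces a non-zero multiple of $B_{t_1}$ on the subquotient $\mathsf R(X\otimes\mathrm{St}_m)$.

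If $e=1$, all residues equal $1$ in $k$, so $1$ is the only eigenvalue of $\Omega$. Let $e>1$. Being cuspidal, $[\mathrm{St}_m]$ is primitive in $\mathrm{Sym}$, hence a multiple of $\mathsf p_m$. Thus $\mathsf R(X\otimes\mathrm{St}_m)$ has the same weight as $X$. The summands $F_{i_1}\cdots F_{i_m}X$ of that weight are those in which every residue occurs $\ell^j$ times. On all of them the only eigenvalue of $\Omega$ is $\prod_ii^{\ell^j}$. ∎

**Proposition 4.5.** *For $T$ in the series of $(L,Z)$, the module ${}^*\mathsf R_M^GT$ is simple. This gives a bijection between the series of $(L,Z)$ in $G$ and in $M$.*

*Proof.* Let $\mathcal H_M\subset\mathcal H_G$ be the two Hecke algebras. We first show that $\mathcal H_G=\mathcal H_M+J$ for a nilpotent ideal $J$.

We have $B_{s_j}B_{s_j}\doteq1$. Indeed, this is computed in $\mathrm{GL}_{m_j+m_{j+1}}$. There the endomorphism algebra is $k$ if $m_j\ne m_{j+1}$, and otherwise it is the Hecke algebra of $\mathfrak S_2$ with parameter $q^{\delta m_j}=1$ [DD].

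Put $y_j=B_{t_j}$. Lengths add in the relations $t_{j+1}=s_jt_js_j$, in $s_lt_j=t_js_l$ for $l\ne j-1,j$, and in $t_jt_l=t_lt_j$ for $l\ne j$. Hence
$$B_wy_jB_w^{-1}\doteq y_{w(j)}\quad(w\in\mathfrak S_r),\qquad y_jy_l\doteq y_ly_j.$$
By Lemma 4.4 and the first relation, each $y_j$ has a single eigenvalue, which is non-zero. The scalar in the second relation is therefore $1$. So the $y_j$ generate a commutative local algebra $\mathcal A$, normalized by the standard basis of $\mathcal H_M$. Up to a scalar, each $B_w$ is a product of operators $y_1$ and $B_{s_j}$. The relations above give $\mathcal H_G=\mathcal A\mathcal H_M$, and we take $J=\operatorname{rad}(\mathcal A)\mathcal H_M$.

It follows that the simple $\mathcal H_G$-modules restrict to pairwise non-isomorphic simple $\mathcal H_M$-modules. Put $Y={}^*\mathsf R_M^GT$. Then $\operatorname{Hom}_M(\mathsf R_L^MZ,Y)$ is a simple $\mathcal H_M$-module, and it determines $T$.

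By the Mackey formula ${}^*\mathsf R_L^MY$ is semisimple. So $\operatorname{Hom}_M(\mathsf R_L^MZ,-)$ is exact on subquotients of $Y$, and $Y$ has exactly one composition factor in the series of $(L,Z)$.

The Mackey formula also shows that ${}^*\mathsf R_M^G\mathsf R_L^GZ$ is a sum of copies of $\mathsf R_L^MZ$. Since $Y$ is both a submodule and a quotient of it, all constituents of the socle and head of $Y$ lie in the series. Therefore $Y$ is simple.

Finally, any $Y'$ in the series for $M$ embeds in the restriction of a simple quotient of $\mathsf R_M^GY'$. This proves surjectivity. ∎

We have obtained a bijection $(X,\sigma)\mapsto T(X,\sigma)$ onto the weakly cuspidal modules, where $X$ is cuspidal and $\sigma$ is any partition. It satisfies ${}^*\mathsf R_M^GT(X,\sigma)=X\otimes S(\sigma^e)$.

### 4.4 Harish-Chandra series

**Theorem 4.6.** *The module $S_\kappa$ is cuspidal if and only if $\kappa$ is tight. In that case $T(S_\kappa,\sigma)=S_{\widetilde H_\sigma\kappa}$.*

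*Proof.* Let $V'\subset V$ be the orthogonal complement of the weakly cuspidal classes. It is graded by weights. If $T$ is weakly cuspidal, every composition factor of its restriction to a Levi subgroup $G_n\times\mathrm{GL}_m$ has the form $T'\otimes S(\tau^e)$ with $T'$ weakly cuspidal. By adjunction, $V'$ is stable under $\mathrm{Sym}$, and $\mathsf p_mV\subset V'$ if $e\nmid m$.

Thus $\mathsf e_{er}$ acts on $V/V'$ as a polynomial in $\mathsf p_e,\mathsf p_{2e},\dots$, and so preserves weights there. It therefore agrees modulo $V'$ with its weight-preserving part $\mathsf b_r$. Put $f_\sigma=\prod_j\mathsf e_{e\sigma'_j}$. For $\beta$ periodic and $\kappa$ tight, we obtain
$$\langle\mathsf b_\sigma\chi_\kappa,[S_\beta]\rangle=\langle\chi_\kappa\otimes f_\sigma,[{}^*\mathsf R\,S_\beta]\rangle.\tag{4.1}$$
By Lemma 4.2(b) and (F2), the left-hand side is zero for $\beta>\widetilde H_\sigma\kappa$ and non-zero for $\beta=\widetilde H_\sigma\kappa$.

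Hence $S_{\widetilde H_\sigma\kappa}$ is not cuspidal when $\sigma\ne\varnothing$, so cuspidal modules have tight labels. Now count by rank. By Lemma 4.1, the generating function of periodic labels is that of tight labels times $\prod_{j\geq1}(1-t^{\delta ej})^{-1}$. By Proposition 4.5, the same holds with cuspidal modules in place of tight labels. So every tight label is cuspidal.

Let $S_\beta=T(S_\kappa,\sigma)$. In the dominance order, $f_\sigma$ is $s_{\sigma^e}$ plus lower terms, whereas $[S(\sigma^e)]$ is $s_{\sigma^e}$ plus higher terms. The right-hand side of (4.1) is therefore
$$\langle\chi_\kappa,[S_\kappa]\rangle\,\langle f_\sigma,[S(\sigma^e)]\rangle=1.$$
It follows that $\beta\le\widetilde H_\sigma\kappa$. In each rank, both $(\kappa,\sigma)\mapsto\beta$ and $(\kappa,\sigma)\mapsto\widetilde H_\sigma\kappa$ are bijections onto the same finite totally ordered set. One is bounded above by the other, so they coincide. ∎

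### 4.5 Computation of $\mathsf d(S_\beta)$

*Proof of Theorem 1.2(a).* The description of the series follows from Theorem 4.6, Section 3.1 and the remark after Proposition 4.3. Define an involution $\mathsf M$ of the labels by $\mathsf dS_\beta=S_{\mathsf M(\beta)}$. We show that it is given by the stated formula.

Let $T=S_{\widetilde H_\sigma\kappa}$. If $\sigma=\varnothing$, then $T$ is cuspidal and $\mathsf dT=T$. Otherwise ${}^*\mathsf R_M^GT=S_\kappa\otimes S(\sigma^e)$ has depth one less than $T$. By Lemma 2.1(b) and (3.1), the module $S_\kappa\otimes S(\mathsf M_{\ell,\ell}(\sigma)^e)$ occurs in ${}^*\mathsf R_M^G\mathsf dT$. In particular, $\mathsf dT$ has non-zero restriction to the cuspidal Levi subgroup of $T$. Having the same depth as $T$, it has the same cuspidal Levi subgroup. Proposition 4.5 and Theorem 4.6 now give
$$\mathsf M(\widetilde H_\sigma\kappa)=\widetilde H_{\mathsf M_{\ell,\ell}(\sigma)}\kappa.$$

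Let $e>1$. The map $(\mu,\nu)\mapsto(\nu',\mu')$ turns a move of residue $i$ into a move of residue $i^*$. So $E_{i^*}D=-DE_i$ by (F1). Put $\varepsilon=\varepsilon_i(\beta)$ and $\gamma=\widetilde E_i^\varepsilon\beta$. The depths of $S_\beta$ and $S_\gamma$ differ by $\varepsilon$. By Lemma 2.1(b), $\mathsf dS_\gamma$ occurs in $E_{i^*}^\varepsilon\mathsf dS_\beta$.

Thus $\varepsilon_{i^*}(\mathsf M\beta)\ge\varepsilon_i(\beta)$. Equality holds because $\mathsf M$ and $*$ are involutions. Proposition 4.3 gives $\widetilde E_{i^*}^\varepsilon\mathsf M\beta=\mathsf M\gamma$. So $\mathsf M$ maps $i$-strings to $i^*$-strings, preserving positions in them. In other words $\mathsf M\widetilde F_i=\widetilde F_{i^*}\mathsf M$, and the formula follows. In particular it is independent of the expression (1.1). ∎

**Example 4.7.** (a) Take $\mathrm{GU}_n(q)$ with $\ell\mid q+1$. The layers are single beads. Write $\lambda_j=\kappa_j+2\sigma_j$ with $\kappa_j-\kappa_{j+1}\in\{0,1\}$ for all $j$. Then
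$$\mathsf M(\lambda)=\kappa+2\,\mathsf M_{\ell,\ell}(\sigma).$$

(b) Take $\mathrm{Sp}_8(q)$ with $\ell\mid q+1$. The first two layers of the empty label are $\{(0,0),(-1,0)\}$ and $\{(-1,1),(-2,1)\}$. Applying $\widetilde H_{(2)}$ and $\widetilde H_{(1^2)}$ gives the bipartitions $(2^2,\varnothing)$ and $(1^2,1^2)$. The corresponding modules lie in the series of $\mathrm{GL}_2\times\mathrm{GL}_2$, and $\mathsf d$ exchanges them.

## 5 Linear primes and non-unipotent blocks

### 5.1 Linear primes

The following is the product formula of Gruber and Hiss [GH]. We give a proof which includes $\mathrm O^\pm_{2n}(q)$.

**Proposition 5.1.** *If $\ell$ is linear, then $[S_{(\mu,\nu)}]=[S(\mu)]\otimes[S(\nu)]$ in each summand $\mathrm{Sym}\otimes\mathrm{Sym}$ of $V$.*

*Proof.* At a linear prime, cuspidal unipotent characters have defect zero. Let $X$ be a projective lattice affording the one under consideration. Put $H=\mathrm{GL}_a\times\mathrm{GL}_b$. Let $I$ be the permutation $\mathcal OH$-module on the cosets of a Borel subgroup, let $\mathcal E=\operatorname{End}_H(I)$, and let $\mathcal C$ be the image of $\mathcal OH$ in $\operatorname{End}_{\mathcal O}(I)$.

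The double centralizer theorem [Ta] gives $\mathcal C=\operatorname{End}_{\mathcal E}(I)$; the statement over $\mathcal O$ follows from that over $k$ by Nakayama's lemma. By exactness,
$$\mathcal B:=\mathsf R(X\otimes\mathcal C)=\operatorname{Hom}_{\mathcal E}(I,F^{a+b}X).$$
This bimodule is projective as a right $\mathcal C$-module.

Let $\varpi$ be the projector of $F^{a+b}X$ onto the summand where the residual eigenvalues of $x_1,\dots,x_a$ are residues of the first row, and those of the other $x_j$ are residues of the second. It commutes with $\mathcal E$ by the affine Hecke relations. By (F1) and (F3), the exact functor $\varpi\mathcal B\otimes_{\mathcal C}-$ sends $s_\mu\otimes s_\nu$ to $\chi_{(\mu,\nu)}$. So $[S(\mu)]\otimes[S(\nu)]$ is a non-negative integral combination of the $[S_\beta]$.

The dual basis consists of the characters of the images of the indecomposable projective $\mathcal C$-modules. These images are summands of $\mathcal B$. Now $\mathcal B$ is the largest torsion-free quotient with unipotent character of the projective module $\mathsf R(X\otimes\mathcal OH)$. It is thus a sum of the analogous quotients of indecomposable projectives. Those quotients have simple heads, and their characters form the basis dual to $([S_\beta])$.

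By Krull–Schmidt, the change of basis matrix and its inverse both have non-negative integer entries. So it is a permutation matrix. Since $[S(\mu)]\otimes[S(\nu)]$ involves $\chi_{(\mu,\nu)}$, (F2) forces the permutation to be the identity. ∎

*Proof of Theorem 1.2(b).* In each bidegree, $D$ is up to sign the tensor product of two dualities for linear groups, followed by the exchange of factors. By Proposition 5.1 and [DJ, Theorem 3.7], the module labelled by $(\mathsf M_{e,\ell}(\nu),\mathsf M_{e,\ell}(\mu))$ occurs in $D[S_{(\mu,\nu)}]$. Apply Lemma 2.1(a). ∎

### 5.2 All simple modules of $\mathrm{GU}_n(q)$

Let $s$ be a semisimple $\ell'$-element of $G=\mathrm{GU}_n(q)$. Its centralizer $L$ is a product of general linear and unitary groups, and $s$ defines a linear character $\hat s$ of $L$. By [BR], Lusztig induction gives a bijection $J_s=\pm R_L^G(\hat s\otimes-)$ from the simple unipotent $kL$-modules to the simple $kG$-modules in the series of $s$. Every simple $kG$-module arises in this way.

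**Corollary 5.2.** *For every $\ell\nmid q$ we have $\mathsf d_GJ_s=J_s\mathsf d_L$. Here $\mathsf d_L$ is given on each factor by Theorem 1.2 or by [DJ, Theorem 3.7].*

*Proof.* All class functions of $L$ are uniform, so $D_GJ_s=\pm J_sD_L$ by [DL]. Apply Lemma 2.1(a) to $J_s\mathsf d_LJ_s^{-1}$. ∎
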